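# A short proof that random-order facility location with nonuniform costs is 4-competitive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peng and Tang gave a deterministic 4.2674-competitive algorithm for online metric facility location with arbitrary opening costs, random arrival order and known horizon. We give a one-page, self-contained analysis of the same algorithm. It implies their bound for every value of the algorithm's parameter $\mu$, and at $\mu=1/3$ it gives ratio 4. The proof fixes the order of all requests but one and averages over the position of the remaining request, which makes the opening costs telescope. A separate example shows that the analysis is tight for every $\mu\ge 1/3$.

## 1. Introduction

### The problem

We are given a metric space $(M,d)$, a finite nonempty set $\mathcal F\subseteq M$ of candidate facilities with opening costs $f_y>0$, and the horizon $n\ge1$. An adversary fixes a multiset $U$ of $n$ requests in $M$. Copies of the same point count as distinct requests.

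The requests arrive in uniformly random order. On each arrival, the algorithm may open facilities and must then irrevocably connect the request to an open facility. Its cost $\mathrm{ALG}$ is the sum of all opening costs and connection distances.

For nonempty $S\subseteq\mathcal F$, write
$$
f(S)=\sum_{c\in S}f_c,\qquad R(S)=\sum_{u\in U}d(u,S),
$$
and let $\mathrm{OPT}=\min_S\{f(S)+R(S)\}$. An algorithm is $\rho$-competitive if $\mathbb E[\mathrm{ALG}]\le\rho\,\mathrm{OPT}$ on every instance.

### The algorithm of Peng and Tang

Fix $\mu>0$. For $t=0,1,\dots,n$ and $x\in M$, put
$$
\lambda_t=\min\Bigl\{1,\frac{t}{\mu n}\Bigr\},
\qquad
g_t(x)=\min_{y\in\mathcal F}\bigl\{d(x,y)+\lambda_t f_y\bigr\}.
$$
Note that $0\le g_0(x)\le g_1(x)\le\dots\le g_n(x)$. Let $O_t$ be the set of facilities open after round $t$, with $O_0=\varnothing$ and $d(x,\varnothing)=\infty$.

> **Penalized-Distance RankCut** [PT26]. When $x$ arrives in round $t\in\{1,\dots,n\}$, select a candidate $y$ attaining $g_t(x)$, breaking ties by a fixed order. Open $y$ if $d(x,O_{t-1})\ge g_t(x)$. Then connect $x$ to a nearest open facility.

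The algorithm is deterministic and uses $O(|\mathcal F|)$ distance evaluations and arithmetic operations per request.

### Previous results

Meyerson [Mey01] introduced the problem and gave a randomized 33-competitive algorithm for nonuniform costs, which does not need to know $n$. For uniform costs with every point a candidate, Kaplan, Naori and Raz [KNR23] obtained ratio 3. Huang and Jiang [HJ26] lowered this to below 2.42 with a deterministic cutoff that depends on the arrival time. Grandoni, Leonardi and Russo [GLR26] recently determined, up to constant factors, the optimal randomized ratio in a more general batched model.

For nonuniform costs, the best previous bound we know is the main theorem of Peng and Tang [PT26, Theorem 4.8 and Corollary 4.9]. For every $\mu\in(0,1]$, RankCut satisfies
$$
\mathbb E[\mathrm{ALG}]\le\max\{\Psi(\mu),\,3+4\mu\}\,\mathrm{OPT},
\qquad
\Psi(\mu)=1+\frac{1+\mu}{\mu}\,e^{-\mu/(1+\mu)}.
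\tag{PT}
$$
At $\mu=0.31684$ the ratio is below 4.2674. We know of no proof of (PT) other than theirs. They also prove a lower bound of $3-o(1)$ for all algorithms and an upper bound of 3.2805 for unit costs. We do not revisit those two results.

### What is new

**Theorem 1.** *For every $\mu>0$ and every nonempty $S\subseteq\mathcal F$, RankCut satisfies*
$$
\mathbb E[\mathrm{ALG}]\le\Bigl(1+\frac1\mu\Bigr)f(S)+(3+3\mu)\,R(S).
$$
*In particular, RankCut with $\mu=1/3$ is 4-competitive.*

Theorem 1 implies (PT) for every $\mu$, coefficient by coefficient. Indeed, $3+3\mu\le3+4\mu$, and $e^{-z}\ge1-z$ gives
$$
\Psi(\mu)\ \ge\ 1+\frac{1+\mu}{\mu}\Bigl(1-\frac{\mu}{1+\mu}\Bigr)=1+\frac1\mu .
$$

Our main contribution is the proof. The analysis in [PT26] uses eight lemmas. It treats the first request of each optimal cluster separately from the later ones, and it splits that request's opening cost into a base part and an excess. It applies a convex-hull decomposition of the candidates twice, and it estimates a truncated moment of the first arrival time.

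We bound every request by the same argument, whether or not it comes first in its cluster. This removes the separate first-request analysis, the cost split and the tail estimate. A comparison of $g_t$ with $g_{t-1}$ replaces the convex-hull decomposition. Section 2 contains the whole proof and uses no outside result.

### Borrowed ideas

The algorithm is that of [PT26], unchanged. Accounting by offline clusters and telescoping over facility costs go back to [Mey01]. Routing a request through the earliest member of its cluster, using inequality (1) below, comes from [HJ26] and [PT26].

Removing one element from a random order and reinserting it is familiar from analyses of Ranking for online matching [BM08, DJK13]. A related coupling is applied to the first request of a cluster in [HJ26]. Inequality (2) rests on the standard supergradient inequality for a minimum of affine functions.

## 2. Proof of Theorem 1

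Let $\mathrm{cost}(u)$ be the opening cost plus the connection cost paid in the round of request $u$. Then $\mathrm{ALG}=\sum_{u\in U}\mathrm{cost}(u)$.

### Two facts about one round

Suppose that $x$ arrives in round $t$ and selects $y$. Either $y$ is opened, or some open facility is already closer to $x$ than $g_t(x)$. In both cases,
$$
d(x,O_t)\le g_t(x).
\tag{1}
$$

Moreover, the cost of opening $y$ and connecting to it satisfies
$$
d(x,y)+f_y\ \le\ g_t(x)+\mu n\,\bigl(g_t(x)-g_{t-1}(x)\bigr).
\tag{2}
$$
If $\lambda_t=1$, this holds because the left side equals $g_t(x)$. If $\lambda_t<1$, it follows from $d(x,y)\le g_t(x)$ and
$$
g_{t-1}(x)\le d(x,y)+\lambda_{t-1}f_y=g_t(x)-\frac{f_y}{\mu n}.
$$

### Averaging over the position of one request

Fix a request $u$, and condition on the relative order $\sigma$ of the other $n-1$ requests. The position of $u$ is still uniform on $\{1,\dots,n\}$. Let *run $t$* be the execution in which $u$ is inserted into $\sigma$ at position $t$. Let $D_t=d(u,O_{t-1})$, evaluated in run $t$.

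**Lemma 2.** *If $B\ge0$ satisfies $\min\{D_t,\,g_t(u)\}\le B$ for all $t=1,\dots,n$, then*
$$
\mathbb E[\mathrm{cost}(u)\mid\sigma]\le(1+\mu)B.
$$

*Proof.* Put $m_t=\min\{g_t(u),B\}$, so that $0\le m_0\le\dots\le m_n\le B$. We claim that in run $t$,
$$
\mathrm{cost}(u)\le B+\mu n\,(m_t-m_{t-1}).
$$

- If $D_t<g_t(u)$, then $u$ opens nothing and pays $D_t\le B$.
- If $D_t\ge g_t(u)$, then $g_{t-1}(u)\le g_t(u)\le B$, and the claim follows from (2).

Averaging over $t$ gives $\mathbb E[\mathrm{cost}(u)\mid\sigma]\le B+\mu(m_n-m_0)\le(1+\mu)B$. ∎

### Choosing $B$

**Lemma 3.** *For every candidate $c$ and every nonempty set $C$ of requests,*
$$
\sum_{u\in C}\mathbb E[\mathrm{cost}(u)]\le(1+\mu)\Bigl(\frac{f_c}{\mu}+3\sum_{u\in C}d(u,c)\Bigr).
$$

*Proof.* Write $k=|C|$, $r_v=d(v,c)$ and $R=\sum_{v\in C}r_v$.

If $C=\{u\}$, apply Lemma 2 with $B=r_u+f_c/\mu$, which is at least $g_t(u)$ for every $t$.

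Now assume $k\ge2$. Fix $u\in C$ and the order $\sigma$ of the other requests. Let $p$ be the first member of $C\setminus\{u\}$ in $\sigma$, and let $s$ be its position in $\sigma$. Put
$$
B_u=r_u+2r_p+\frac{s}{\mu n}\,f_c .
$$
This number is determined by $u$ and $\sigma$, and it satisfies the hypothesis of Lemma 2:

- If $t\le s$, then $g_t(u)\le r_u+\lambda_tf_c\le B_u$.
- If $t>s$, then in run $t$ the request $p$ arrives in round $s$, before $u$. Facilities never close, so (1) gives
$$
D_t\le d(u,p)+g_s(p)\le(r_u+r_p)+(r_p+\lambda_sf_c)\le B_u .
$$

Hence $\mathbb E[\mathrm{cost}(u)]\le(1+\mu)\,\mathbb E[B_u]$, and it remains to compute $\mathbb E[B_u]$.

The request $p$ is uniform in $C\setminus\{u\}$, so $\mathbb E[r_p]=(R-r_u)/(k-1)$. Each of the $n-k$ requests outside $C$ precedes all $k-1$ members of $C\setminus\{u\}$ with probability $1/k$, so $\mathbb E[s]=1+(n-k)/k=n/k$. Therefore
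$$
\sum_{u\in C}\mathbb E[B_u]
=\sum_{u\in C}\Bigl(r_u+2\,\frac{R-r_u}{k-1}+\frac{f_c}{\mu k}\Bigr)
=3R+\frac{f_c}{\mu}.
$$
This proves the lemma. ∎

To prove Theorem 1, assign each request to a nearest facility of $S$ and sum Lemma 3 over the nonempty clusters. ∎

## 3. Complements

Nothing in this section is needed for Theorem 1.

### An approximate horizon suffices

Suppose that the algorithm has only an estimate $N>0$ of $n$ and uses $\lambda_t=\min\{1,3t/N\}$. This is RankCut with $\mu=N/(3n)$. By Theorem 1, its ratio is at most $\max\{1+3n/N,\ 3+N/n\}$.

### The analysis is tight for $\mu\ge1/3$

**Proposition 4.** *For every $\mu>0$, the competitive ratio of RankCut is at least $3+3\mu$. Hence it is exactly $3+3\mu$ for $\mu\ge1/3$, and exactly 4 for $\mu=1/3$.*

*Proof.* Take an integer $h>2\max\{1,\mu\}$, and put $k=h^2$ and $H=h^4+h$. The metric is a tree with center $c$. It has $k$ paths $c,u_i,w_i$ with edges of length 1, and one further edge $cz$ of length $h+1$. Every vertex is a candidate, with costs
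$$
f_c=2h,\qquad f_{u_i}=H,\qquad f_{w_i}=h,\qquad f_z=1 .
$$
Place one request at each $u_i$ and $n-k$ requests at $z$. Opening $c$ and $z$ shows that $\mathrm{OPT}\le k+2h+1=(h+1)^2$.

Requests at $z$ always select $z$. The request at $u_i$ selects $u_i$ or $w_i$, and
$$
g_t(u_i)=\min\{\lambda_tH,\ 1+\lambda_th\}.
$$
So when $u_i$ arrives, every open facility is at distance at least 2 from it. That distance is at least 3 if no facility $u_j$ is open.

Let $\Lambda_i$ be the value of $\lambda_t$ in the round of $u_i$. For $0<a<\min\{1,1/\mu\}$, we have $\Pr[\Lambda_i\le a]=\lfloor\mu na\rfloor/n$. This is at most $\mu a$ and tends to $\mu a$ as $n\to\infty$.

Let $G$ be the event that $\Lambda_j>1/(H-h)$ for all $j$. By a union bound, $G$ fails with probability at most $k\mu/(H-h)=\mu/h^2$. Consider two disjoint events.

- If $\Lambda_i\le1/H$, then $u_i$ selects its own location, with penalized distance at most 1. It opens that facility and pays $H$.
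- On $G$, every $u_j$ selects $w_j$, so $u_i$ pays at least $\min\{3,h+1\}=3$. If also $\Lambda_i\le2/h$, its penalized distance is at most 3, so it opens $w_i$ and pays $h+1$.

Thus
$$
\liminf_{n\to\infty}\mathbb E[\mathrm{cost}(u_i)]
\ \ge\ \mu+3\Bigl(1-\frac{\mu}{h^2}\Bigr)+(h-2)\Bigl(\frac{2\mu}{h}-\frac{\mu}{h^2}\Bigr).
$$
The right side tends to $3+3\mu$ as $h\to\infty$. Summing over the $h^2$ requests $u_i$ and dividing by $(h+1)^2$ gives the lower bound.

For $\mu\ge1/3$ we have $1+1/\mu\le3+3\mu$, so Theorem 1 gives the matching upper bound. ∎

We do not determine the exact ratio of RankCut for $\mu<1/3$. By Theorem 1 and the lower bound of [PT26], the optimal ratio for nonuniform costs with known horizon lies between 3 and 4.
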